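\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{que}[thm]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Lk}{\operatorname{Lk}}
\newcommand{\sm}{\setminus}
\newcommand{\sx}[1]{\langle #1\rangle}
\newcommand{\col}[1]{\searrow_{#1}}
\numberwithin{equation}{section}

\begin{document}

\title[Wegner collapses, NP-completeness, and shellings]{Wegner collapses, NP-completeness, and \\ shellings that cannot be completed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How hard is it to decide whether a simplicial complex is $d$-collapsible? By a theorem of Wegner, every nerve of convex sets in $\R^d$ has this property. Tancer showed that it can be recognized in polynomial time for $d\le 2$ and is NP-complete for $d\ge 4$, and he left the case $d=3$ open. We prove that $3$-collapsibility is NP-complete, already for complexes of dimension four. We then turn to Simon's conjecture, which asserted that every partial shelling of a skeleton of a simplex can be completed. The conjecture holds for skeleta of codimension at most two, and it was recently disproved in general. We show that it fails in codimension three, and that in every fixed codimension from three on it is NP-complete to decide whether a given partial shelling can be completed. The proof of one lemma draws on the way Chen, Frick, and Shiu compared Wegner's collapses with Whitehead's.
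\end{abstract}

\maketitle

\section{Introduction}

Can one efficiently recognize the simplicial complexes that can be taken apart through their small faces? More precisely, a complex is \emph{$d$-collapsible} if all of its nonempty faces can be removed by repeating the following move: choose a face with at most $d$ vertices that lies in only one facet, and delete every face that contains it. For instance, the complex with facets $123$ and $34$ is $1$-collapsible, by way of the vertices $1,2,3,4$ in this order. The complex with facets $12$, $13$, and $23$ is $2$-collapsible but not $1$-collapsible.

The notion comes from convex geometry. By sweeping a hyperplane across $\R^d$, Wegner proved that the nerve of any finite family of convex sets in $\R^d$ is $d$-collapsible~\cite{wegner}. This property alone implies Helly's theorem, as well as its fractional and colorful versions (see~\cite{tancer-survey}). It is therefore a basic test for whether an intersection pattern can come from convex sets in a given dimension.

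Tancer determined the complexity of this test for every $d$ but one~\cite{tancer-d}. For $d\le 2$ a greedy algorithm works, and for $d\ge 4$ the problem is NP-complete. For $d=3$ he showed that the greedy algorithm can fail, and he left the complexity open. Ordinary collapsibility~\cite{tancer-coll} and shellability~\cite{GPPTW} have since been proved NP-complete, but to our knowledge the case $d=3$ has remained unresolved. Our first result settles it: \emph{$3$-collapsibility is NP-complete} (Theorem~\ref{thm:main}). The proof works for every $d\ge 3$, and it produces complexes of dimension $d+1$, the lowest dimension in which the problem can be hard.

Next, we apply the same construction to shellings. Simon conjectured that every partial shelling of a skeleton of a simplex extends to a shelling of the whole skeleton~\cite{simon}. This is true for skeleta of dimension at most two~\cite{BE} and for skeleta of codimension at most two~\cite{BYZ,dochtermann}. Bolognini and Sentinelli recently disproved the conjecture, by means of a three-dimensional complex on $16$ vertices, which has codimension twelve~\cite{BS}. We show that the conjecture fails already in codimension three (Theorem~\ref{thm:simon}). Moreover, in every fixed codimension $d\ge 3$, \emph{deciding whether a partial shelling can be completed is NP-complete} (Theorem~\ref{thm:completion}). The two problems thus change character at the same value of $d$:
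\begin{center}
\smallskip
\begin{tabular}{l|c|c|c}
 & $d\le 2$ & $d=3$ & $d\ge 4$\\ \hline
$d$-collapsibility & in P~\cite{tancer-d} & \textbf{NP-complete} & NP-complete~\cite{tancer-d}\\
completion in codimension $d$ & always~\cite{BYZ,dochtermann} & \textbf{NP-complete} & \textbf{NP-complete}
\end{tabular}
\smallskip
\end{center}

The proof of one lemma draws on the work of Chen, Frick, and Shiu on convex neural codes~\cite[\S5]{CFS}. They observed that, on a contractible complex, one of Wegner's moves either is a collapse in the sense of Whitehead or creates homology. Convexity rules out the second alternative, so a convex open cover of a convex set has a collapsible nerve. We use the same dichotomy inside a small contractible gadget. There a dimension count rules out the second alternative, so a certain sphere must remain a boundary, and this forces a choice (Lemma~\ref{lem:key}). Our interlocking cones resemble their device of planting a hard instance as the link of the apex of a cone.

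The paper is arranged as follows. Section~\ref{sec:background} collects facts about collapses and shellings. Section~\ref{sec:hard} treats $d$-collapsibility, and Sections~\ref{sec:simon} and~\ref{sec:completion} treat shellings. We close with open questions in Section~\ref{sec:discussion}.

\section{Background}\label{sec:background}

A \emph{complex} is a finite nonempty family of finite sets, its \emph{faces}, that is closed under taking subsets. Its maximal faces are its \emph{facets}, and a face with $k+1$ vertices is a \emph{$k$-face}. Algorithms receive a complex as a list of facets. We write $V(X)$ for the vertex set of $X$, and we often denote unions by juxtaposition, so that $Auv=A\cup\{u,v\}$.

For a set $A$, the \emph{simplex} $\sx{A}$ consists of all subsets of $A$, and $\partial A$ consists of the proper ones. In particular, $\{\emptyset\}$ is a simplex. We write $X|_W$ for the restriction of $X$ to a set $W$, $\Lk_\sigma(X)$ for the link of $\sigma$ in $X$, and $X*Y$ for the join of two complexes with disjoint vertex sets.

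\subsection{Collapses}

\begin{defn}\label{def:collapse}
Let $\sigma$ be a face of a complex $X$ with $1\le|\sigma|\le d$, and suppose that $\sigma$ lies in a unique facet $\tau$. Deleting all faces that contain $\sigma$ is an \textbf{elementary $d$-collapse}. We call it the \textbf{step} $(\sigma,\tau)$, and we say that it \textbf{uses} $\sigma$. We write $X\col{d}X'$ if a possibly empty sequence of such steps turns $X$ into $X'$. The complex $X$ is \textbf{$d$-collapsible} if $X\col{d}\{\emptyset\}$.
\end{defn}

A step with $\sigma\ne\tau$ is a \emph{Whitehead collapse}. In that case the inclusion of the smaller complex in the larger one is a homotopy equivalence.

Every simplex is $1$-collapsible, and every complex of dimension less than $d$ is $d$-collapsible. For fixed $d$, the $d$-collapsibility problem is in NP. Indeed, on $n$ vertices there are $O(n^d)$ steps, because no face is used twice, and each step replaces one facet by at most $d$ facets.

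We will often perform a step of a subcomplex $X\subseteq K$ inside $K$. This is legitimate whenever all faces of $K$ that properly contain $\sigma$ belong to $X$.

\begin{lem}\label{lem:basic}
Suppose that $X\col{d}X'$, and let $S$ be a set disjoint from $V(X)$.
\begin{enumerate}
\item If $K$ is a complex with $K|_{V(X)}=X'$, then $K\cup X\col{d}K$.
\item $\sx{S}*X\col{d}\sx{S}*X'$.
\item $\sx{S}*X\col{d+1}X\cup(\sx{S}*X')$, and each face used meets both $S$ and $V(X)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $(\sigma,\tau)$ be a step of the given collapse. In (1), $\sigma$ is not in $X'$, and so no face of $K$ contains it. For (2), replace the step by $(\sigma,\tau\cup S)$. For (3), write $S=\{s_1,\dots,s_r\}$, and replace the step by the $r$ steps $(\sigma s_i,\ \tau s_is_{i+1}\cdots s_r)$ for $i=1,\dots,r$.
\end{proof}

It is well known that only faces with exactly $d$ vertices matter. To make this precise, fix a ground set $V\supseteq V(X)$, and let $X^+$ be the union of $X$ with all subsets of $V$ that have fewer than $d$ elements. Call a step \emph{exact} if $|\sigma|=d$.

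\begin{lem}\label{lem:exact}
If $X\col{d}X'$, then $X^+\col{d}(X')^+$ by exact steps. Moreover, $X$ is $d$-collapsible if and only if exact steps can delete all faces of $X^+$ with at least $d$ vertices.
\end{lem}

\begin{proof}
Consider a step $(\sigma,\tau)$ with $k:=d-|\sigma|>0$. Order $\tau\sm\sigma$, and use the faces $\sigma\cup\rho$ in turn, where $\rho$ runs lexicographically through the $k$-element subsets of $\tau\sm\sigma$. When $\sigma\cup\rho$ is reached, its unique facet is $\sigma\cup\rho\cup\{y\in\tau\sm\sigma: y>\max\rho\}$. These steps delete precisely the faces that contain $\sigma$ and have at least $d$ vertices. This proves the first statement and the ``only if'' part of the second. Conversely, exact steps of $X^+$ are also steps of $X$, and a complex with no $d$-element face is $d$-collapsible.
\end{proof}

\subsection{Shellings}

\begin{defn}
Let $V$ be an $n$-element set. A \textbf{partial shelling of codimension $d$} is a sequence $F_1,\dots,F_m$ of distinct $(n-d)$-element subsets of $V$ with the following property: for each $i$, the subsets of $F_i$ that lie in no earlier $F_j$ have a unique minimal member. It is \textbf{complete} if it lists all $(n-d)$-element subsets of $V$, and \textbf{completable} if it is an initial segment of a complete one.
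\end{defn}

In these terms, Simon's conjecture said that every partial shelling is completable. Taking complements turns shellings into collapses. This translation is standard (see~\cite{BF,BYZ,dochtermann}), and we include the short argument.

\begin{prop}\label{prop:dictionary}
Fix $d$. From a collapse $\sx{V}\col{d}K$ one can compute in polynomial time a partial shelling of codimension $d$ with the following properties.
\begin{enumerate}
\item The sets that it omits are the complements of the $d$-element faces $\sigma$ of $K$. The set $V\sm\sigma$ can be appended to it if and only if $\sigma$ lies in a unique facet of $K$.
\item It is completable if and only if $K$ is $d$-collapsible.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\sigma_1,\sigma_2,\dots$ be distinct $d$-element subsets of $V$, and put $F_i=V\sm\sigma_i$. Let $X_i$ be the complex of all subsets of $V$ that contain none of $\sigma_1,\dots,\sigma_i$. The subsets of $F_i$ that lie in no earlier $F_j$ are the complements of the faces of $X_{i-1}$ that contain $\sigma_i$. Hence partial shellings correspond to sequences of exact steps that start from $\sx{V}$. By Lemma~\ref{lem:exact}, the given collapse yields such a sequence ending in $K^+$. This gives (1), and the second statement of Lemma~\ref{lem:exact} gives (2).
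\end{proof}

\section{Deciding 3-collapsibility is NP-complete}\label{sec:hard}

Throughout this section, $d\ge 3$ is fixed. The reduction has two kinds of parts. A \emph{switch} forces a choice between two faces, and a \emph{room} protects some faces until it is entered. This division of labor follows Malgouyres and Franc\'es~\cite{MF} and Tancer~\cite{tancer-d,tancer-coll}. The new ingredient is a switch that works for $d=3$.

\subsection{Switches and a key lemma}

Let $A'$ be a set of $d-3$ vertices, and let $a,b,\alpha,\beta,u,v$ be six more vertices. Put $A=A'ab$. For distinct $x,y\in A$, write $A_x=A\sm\{x\}$ and $A_{xy}=A\sm\{x,y\}$.

\begin{defn}\label{def:switch}
The \textbf{switch} is the $(d+1)$-dimensional complex
\[
D~:=~\partial A*\sx{\alpha\beta uv}.
\]
Its \textbf{rim} $B$ is the join of $\partial A$ with the $4$-cycle whose edges are $\alpha\beta$, $\beta u$, $uv$, and $v\alpha$. Its \textbf{ports} are the faces $p_u:=A'\alpha\beta u$ and $p_v:=A'\alpha\beta v$. A face of $D$ is \textbf{private} if it contains $a$, or $b$, or both $u$ and $v$.
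\end{defn}

The rim is a $(d-1)$-sphere. All facets of the rim and all $d$-faces of $D$ are private, while the ports are not. Exchanging $\alpha$ with $\beta$ and $u$ with $v$ preserves $D$ and $B$, and it exchanges the ports.

\begin{exa}
For $d=3$, the switch has the two facets $a\alpha\beta uv$ and $b\alpha\beta uv$. The rim is the boundary of an octahedron with poles $a$ and $b$. Its equator bounds the two disks below, in which the ports are shaded:
\begin{center}
\begin{tikzpicture}[scale=1.3]
\fill[gray!30] (0,0)--(1,0)--(1,1)--cycle;
\draw (0,0)--(1,0)--(1,1)--(0,1)--cycle;
\draw (0,0)--(1,1);
\node[left] at (0,0) {$\alpha$}; \node[right] at (1,0) {$\beta$};
\node[right] at (1,1) {$u$}; \node[left] at (0,1) {$v$};
\node at (0.7,0.28) {$p_u$};
\begin{scope}[xshift=2.8cm]
\fill[gray!30] (0,0)--(1,0)--(0,1)--cycle;
\draw (0,0)--(1,0)--(1,1)--(0,1)--cycle;
\draw (1,0)--(0,1);
\node[left] at (0,0) {$\alpha$}; \node[right] at (1,0) {$\beta$};
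\node[right] at (1,1) {$u$}; \node[left] at (0,1) {$v$};
\node at (0.3,0.28) {$p_v$};
\end{scope}
\end{tikzpicture}
\end{center}
The suspensions of these disks are two $3$-balls bounded by the rim. We will see that either ball can be removed while the rim is kept, but not both.
\end{exa}

\begin{lem}\label{lem:release}
There is a sequence of exact steps of $D$, using only private faces outside the rim, after which $p_u$ is a facet. Further exact steps, using only private faces, then lower the dimension to $d-1$. The same holds with $p_v$ in place of $p_u$.
\end{lem}

\begin{proof}
First perform the steps $(A_x\alpha u,\ A_x\alpha\beta uv)$ for all $x\in A$. Afterwards, a face that contains $A_{xy}\alpha uv$ contains neither $x$ nor $y$. So we can next perform the steps $(A_{xy}\alpha uv,\ A_{xy}\alpha\beta uv)$ for all pairs $x,y$. The faces used so far are private, and they lie outside the rim because they contain $\alpha u$.

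The only remaining faces with more than $d$ vertices are the $A_x\beta uv$ and the $A_x\alpha\beta v$. None of them contains $p_u$, and $p_u$ has not been deleted, so it is a facet. Finally, perform the steps $(A_xuv,\ A_x\beta uv)$ and $(A_x\alpha v,\ A_x\alpha\beta v)$ for all $x\in A$. The statement about $p_v$ follows by symmetry.
\end{proof}

We refer to the two stages of Lemma~\ref{lem:release} as \emph{releasing} a port and \emph{clearing} the switch. The next lemma says that no collapse releases both ports while the rim survives. It is our counterpart to the comparison of the two kinds of collapse in~\cite[\S5]{CFS}.

\begin{lem}\label{lem:key}
Let $K$ be a complex that contains the switch $D$, and assume that every face of $K$ that contains a $d$-face of $D$ belongs to $D$. If $K\col{d}K'$ and $B\subseteq K'$, then $p_u\cup\{a\}$ or $p_v\cup\{a\}$ is a face of $K'$.
\end{lem}

\begin{proof}
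Let $K=K_0,K_1,\dots,K_r=K'$ be the stages of the collapse, and put $D_t=D\cap K_t$. We take coefficients modulo $2$, so the sum $z$ of the facets of $B$ is a $(d-1)$-cycle of every $D_t$. We claim that $z$ is a boundary in every $D_t$. This holds for $t=0$, since $D$ is a cone.

Assume the claim for $t$, and let $(\sigma,\tau)$ be the next step. If the step deletes no $d$-face of $D_t$, then a chain with boundary $z$ survives it. Otherwise $\tau$ contains a $d$-face of $D$. Then $\tau\in D_t$ and $|\tau|>d\ge|\sigma|$, so $D_{t+1}$ arises from $D_t$ by a Whitehead collapse. The inclusion therefore induces an isomorphism in homology, and $z$ is a boundary in $D_{t+1}$. This proves the claim.

It follows that the facet $A'a\alpha\beta$ of $B$ lies in a $d$-face of $D_r$. The only $d$-faces of $D$ that contain it are $p_u\cup\{a\}$ and $p_v\cup\{a\}$.
\end{proof}

\subsection{Rooms}

Our rooms play the role of the connecting gadgets in~\cite{tancer-d}. We construct them in Appendix~\ref{app:rooms}.

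\begin{lem}\label{lem:room}
Let $P$ and $\Lambda$ be disjoint families of $d$-element subsets of a set $W$, with $P\ne\emptyset$. Call the vertices outside $W$ \emph{new}. One can construct in polynomial time a pure $d$-dimensional complex, called a \emph{room}, with the following properties.
\begin{enumerate}
\item Its faces without new vertices are exactly the subsets of the members of $P\cup\Lambda$.
\item Each member of $P$ lies in exactly one facet, and every other $(d-1)$-face lies in at least two.
\item Any two facets are joined by a sequence of facets in which consecutive terms share a $(d-1)$-face that has a new vertex and lies in no third facet.
\end{enumerate}
\end{lem}

\subsection{Main result}

We reduce from the following problem. An \emph{instance} is a simple graph $G$ together with a partition of its vertices into triples, such that no edge lies within a triple. The task is to decide whether $G$ has an \emph{independent transversal}, that is, an independent set with one vertex in each triple. This is NP-hard by reduction from 3-SAT~\cite{karp}: discard the tautological clauses, take one triple of literal occurrences for each remaining clause, and join contradictory occurrences.

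To an instance we attach a family of switches. Fix $A'$, $\alpha$, and $\beta$ once and for all. For each edge $uv$ of $G$, oriented arbitrarily, take a switch $D_{uv}$ that uses the vertices $u$ and $v$ of $G$ and two vertices $a,b$ of its own. Thus all switches at a vertex $v$ of $G$ share the port $p_v=A'\alpha\beta v$, whereas a private face of one switch lies in no other.

\begin{thm}[NP-completeness of $d$-collapsibility]\label{thm:main}
For every fixed $d\ge 3$, deciding whether a complex of dimension at most $d+1$ is $d$-collapsible is NP-complete. In particular, $3$-collapsibility is NP-complete.
\end{thm}

\begin{proof}
Let $G$ be an instance, and let $\Lambda$ be the set of all facets of the rims of its switches. For each triple $T$, apply Lemma~\ref{lem:room} to $P=\{p_v:v\in T\}$ and $\Lambda$, giving each room its own new vertices. Let $K$ be the union of all switches and all rooms. It has dimension at most $d+1$, and it is computable in polynomial time. By Lemma~\ref{lem:room}(1), the facets of the rooms are facets of $K$, and each switch satisfies the hypothesis of Lemma~\ref{lem:key}. We show that $K$ is $d$-collapsible if and only if $G$ has an independent transversal.

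First, let $I$ be an independent transversal. Each edge has at most one end in $I$. In each switch, release the port of that end, or an arbitrary port if neither end is in $I$. The faces used are private and outside the rim, so they belong to no other switch and to no room. Hence these are steps of $K$.

Now, for each $v\in I$, the port $p_v$ lies in a unique facet, which belongs to a room. Use $p_v$ to delete this facet. By Lemma~\ref{lem:room}(3), we can then delete the other facets of the room one at a time, always using a $(d-1)$-face that has a new vertex and whose second facet is already gone. Once all rooms have lost their facets, we clear the switches. What remains has dimension less than $d$, so $K$ is $d$-collapsible.

Conversely, fix a collapse $K\col{d}\{\emptyset\}$. Call a room \emph{intact} as long as all of its facets are present. For a triple $T$, let $(\sigma,\tau)$ be the step at which its room ceases to be intact. Then $\tau$ is a facet of the room. Choose a $d$-element set $\rho$ with $\sigma\subseteq\rho\subseteq\tau$. Since $\tau$ is the only facet that contains $\rho$ at this moment, Lemma~\ref{lem:room}(2) gives $\rho=p_v$ for some $v\in T$. For the same reason, every $d$-face of a switch that contains $p_v$ has already been deleted. Let $I$ consist of the vertices $v$ obtained in this way, one for each triple.

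Let $K'$ be the complex just before the last of these steps. One room is still intact in $K'$, so $K'$ contains every rim. On the other hand, for $v\in I$, no $d$-face of a switch that contains $p_v$ lies in $K'$. By Lemma~\ref{lem:key}, no edge of $G$ has both ends in $I$.
\end{proof}

\begin{rem}
The dimension $d+1$ cannot be lowered unless $\mathrm{P}=\mathrm{NP}$. In a $d$-dimensional complex, a $d$-face that can be deleted by an exact step keeps this property until it is deleted. By Lemma~\ref{lem:exact}, the greedy algorithm therefore decides $d$-collapsibility.
\end{rem}

\section{Shellings that cannot be completed}\label{sec:simon}

In order to apply Proposition~\ref{prop:dictionary}, we need complexes that are hard to collapse but onto which a simplex collapses easily. In this section we give a general way to build them.

\subsection{Collapsing a simplex}

Suppose that the vertices of $X$ are ordered as $v_1,\dots,v_n$, and put $V_i=\{v_1,\dots,v_i\}$. The \emph{earlier link} of $v_i$ is $\Lk_{v_i}(X|_{V_i})$. Call $X$ \emph{chordal} if, for some order, all earlier links are simplices.

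Simplices and paths are chordal, and so are restrictions and disjoint unions of chordal complexes. Also, by listing $W_0$ first, we see that
\begin{equation}\label{eq:chordal}
\sx{W_0}\cup\sx{W_1}\cup\dots\cup\sx{W_r}\ \text{ is chordal if }\ W_i\cap W_j\subseteq W_0\ \text{ for all } i\ne j.
\end{equation}

\begin{lem}\label{lem:fill}
Let $X$ be a complex.
\begin{enumerate}
\item If $X$ is chordal and $W\supseteq V(X)$, then $\sx{W}\col{2}X$.
\item If, for some order, all earlier links of $X$ are chordal, then $\sx{V(X)}\col{3}X$. This applies in particular when all vertex links of $X$ are chordal.
\end{enumerate}
\end{lem}

\begin{proof}
Let $L_i$ be the earlier link of $v_i$, and suppose that $\sx{V_{i-1}}\col{k}L_i$ for all $i$. We claim that $\sx{V(X)}\col{k+1}X$. Put $X_i=X\cup\sx{V_i}$. By Lemma~\ref{lem:basic}(3),
\[
\sx{V_i}~\col{k+1}~\sx{V_{i-1}}\cup(\sx{v_i}*L_i)~=~X_{i-1}|_{V_i}.
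\]
So $X_i\col{k+1}X_{i-1}$ by Lemma~\ref{lem:basic}(1), and the claim follows.

A simplex $1$-collapses onto each of its subsimplices. Hence the claim with $k=1$ gives (1). By (1), the claim with $k=2$ gives (2).
\end{proof}

\begin{exa}\label{ex:Q}
Let $R$ be the complex on seven vertices with facets
\begin{equation}\label{eq:R}
125,\ 256,\ 236,\ 136,\ 167,\ 137,\ 237,\ 247,\ 234,\ 134,\ 145,\ 456,\ 467.
\end{equation}
The edge $12$ lies in one triangle, the edges $13$ and $23$ lie in three, and every other edge lies in two. Let $Q$ be the union of $R$ with a copy $R'$ that shares with $R$ only the edge $12$ and its two vertices. Then $Q$ has $12$ vertices and $26$ triangles.

Complexes such as $R$, with a single free edge, appear in~\cite{ABL}. Gluing copies of one along that edge is an idea of Benedetti and Bolognini~\cite{BB}, who used it to refute a conjecture stronger than Simon's. We verify the properties that we need.
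\end{exa}

\begin{lem}\label{lem:Q}
The complex $Q$ has the following properties.
\begin{enumerate}
\item Every face with at most two vertices lies in at least two triangles.
\item Any two triangles are joined by a sequence of triangles in which consecutive terms share an edge that lies in no third triangle.
\item $\sx{V(Q)}\col{3}Q$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is clear. For (2), the list~\eqref{eq:R} is such a sequence in $R$, and the edge $12$ connects it to its copy in $R'$.

For (3), put $\widehat R=R\cup\sx{1367}$, and order the vertices as $2,3,7,4,6,5,1$. In $\widehat R$, the earlier links of $2$, $3$, and $7$ are simplices. Those of $4$, $6$, $5$, and $1$ have the facets
\[
\{23,27\},\qquad\{23,37,47\},\qquad\{26,46\},\qquad\{367,34,45,25\},
\]
so they are chordal. By Lemma~\ref{lem:fill}(2), $\sx{V(R)}\col{3}\widehat R$, and the step $(367,1367)$ turns $\widehat R$ into $R$. Two applications of Lemma~\ref{lem:basic}(1) now give $\sx{V(R)}\cup\sx{V(R')}\col{3}Q$. The complex on the left is chordal by~\eqref{eq:chordal}, so Lemma~\ref{lem:fill}(1) finishes the proof.
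\end{proof}

\subsection{Interlocking cones}

In~\cite{CFS}, a given complex is made the link of the apex of a cone. We take many cones whose apexes are simplices, and we place selected faces of each base inside the apexes of other cones.

Let $Y$ be a complex, let $Z$ be a subcomplex, and let $\Lambda=\{\lambda_1,\dots,\lambda_m\}$ be a set of $m\ge 2$ nonempty faces of $Y$. Let $q$ be the least prime larger than $m$, let $\Gamma=(\mathbb{Z}/q)^2$, and put $s_i=(i,i^2)\in\Gamma$ for $0\le i\le m$. As $q$ is odd, a difference $s_i-s_j$ with $i\ne j$ determines $i$ and $j$. Therefore any two of the \emph{lines}
\[
\ell_g~:=~\{g+s_0,\ g+s_1,\ \dots,\ g+s_m\}\qquad(g\in\Gamma)
\]
have at most one element in common.

\begin{defn}\label{def:cones}
For each $g\in\Gamma$, take a copy $Y_g$ of $Y$ on a vertex set $V_g$, with the sets $V_g$ pairwise disjoint. Denote the copies of $Z$ and $\lambda_i$ in $Y_g$ by $Z_g$ and $\lambda_{i,g}$. Put
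\[
S_g:=\bigcup_{i=1}^m\lambda_{i,\,g+s_i},\qquad C_g:=\sx{S_g}*Z_g,\qquad
K(Y,Z,\Lambda):=\bigcup_{g\in\Gamma}\,(Y_g\cup C_g).
\]
\end{defn}

Since $q\le 2m$, this complex is computable in polynomial time. Write $W_g=V_g\cup S_g$ for the vertex set of $Y_g\cup C_g$. It meets $V_x$ exactly when $x\in\ell_g$. We therefore have the following three facts.
\begin{enumerate}
\item[(a)] A face that meets $V_x$ and $V_y$, for distinct $x,y\in\ell_g$, belongs to $C_g$.
\item[(b)] For $h\ne g$, the set $W_h\cap V_g$ is empty or is one of the faces $\lambda_{i,g}$.
\item[(c)] For $h\ne g$, the set $W_g\cap W_h$ is contained in a single $V_x$.
\end{enumerate}

\begin{prop}\label{prop:reach}
Let $K=K(Y,Z,\Lambda)$. If $\sx{V(Y)}\col{3}Y$ and $Y\col{2}Z$, then $\sx{V(K)}\col{3}K$.
\end{prop}

\begin{proof}
By parts (2) and (3) of Lemma~\ref{lem:basic},
\[
\sx{W_g}~=~\sx{S_g}*\sx{V_g}~\col{3}~\sx{S_g}*Y_g~\col{3}~Y_g\cup C_g.
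\]
Add the simplices $\sx{W_g}$ to $K$ one at a time. By (b) and (c), the set $W_g\cap W_h$ is a face of $Y_g\cup C_g$ whenever $h\ne g$. So, just before $\sx{W_g}$ is added, the restriction of the current complex to $W_g$ is $Y_g\cup C_g$. Lemma~\ref{lem:basic}(1) now shows that $K^*:=\bigcup_g\sx{W_g}$ satisfies $K^*\col{3}K$.

The link in $K^*$ of a vertex $w\in V_g$ is the union of the simplices $\sx{W_h\sm\{w\}}$ with $w\in W_h$, and $W_g$ is among these sets $W_h$. By (c), any two of them intersect inside $V_g\subseteq W_g$. So the link is chordal by~\eqref{eq:chordal}, and Lemma~\ref{lem:fill}(2) gives $\sx{V(K)}\col{3}K^*$.
\end{proof}

The cones can be removed at the price of one extra vertex per step.

\begin{lem}\label{lem:dismantle}
If $Z$ is $k$-collapsible, where $k\ge 1$, then $K(Y,Z,\Lambda)\col{k+1}\bigcup_g Y_g$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:basic}(3), $C_g\col{k+1}Z_g\cup\sx{S_g}$. By Lemma~\ref{lem:fill}(1), the simplex $\sx{S_g}$ then $2$-collapses onto the disjoint union of the simplices $\sx{\lambda_{i,\,g+s_i}}$. Every face used in these two collapses meets two of the sets $V_x$ with $x\in\ell_g$. By (a), the steps can be performed in $K(Y,Z,\Lambda)$, for each $g$ in turn.
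\end{proof}

\subsection{A counterexample in codimension three}

\begin{thm}\label{thm:simon}
There is an incomplete partial shelling of codimension three, on $10092$ vertices, to which no set can be appended.
\end{thm}

\begin{proof}
Let $K=K(Q,Q,\Lambda)$, where $\Lambda$ consists of all $26$ triangles of $Q$. Here $q=29$, so $K$ has $12\cdot 29^2=10092$ vertices. By Lemma~\ref{lem:Q}(3) and Proposition~\ref{prop:reach}, $\sx{V(K)}\col{3}K$. In view of Proposition~\ref{prop:dictionary}(1), it remains to show that every triangle $\sigma$ of $K$ lies in at least two facets.

The facets of $K$ are the sets $t\cup S_g$, where $t$ is a triangle of $Q_g$. Suppose that $\sigma\subseteq t\cup S_g$. If $|\sigma\cap V_g|\le 2$, then Lemma~\ref{lem:Q}(1) provides a second facet. Otherwise $\sigma=\lambda_{i,g}$ for some $i$. Then $\sigma\subseteq S_h$ for $h=g-s_i$, so $\sigma$ lies in all $26$ facets of $C_h$.
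\end{proof}

\section{The completion decision problem}\label{sec:completion}

We now combine switches with interlocking cones to prove the following result.

\begin{thm}[NP-completeness of the completion problem]\label{thm:completion}
For every fixed $d\ge 3$, deciding whether a partial shelling of codimension $d$ is completable is NP-complete.
\end{thm}

We postpone the proof until the end of the section. The main case is $d=3$.

\subsection{Codimension three}

\begin{prop}\label{prop:three}
From an instance $G$ one can compute in polynomial time a complex $K$ and a collapse $\sx{V(K)}\col{3}K$, such that $K$ is $3$-collapsible if and only if $G$ has an independent transversal.
\end{prop}

\begin{proof}
Take the switches $D_{uv}$ of $G$ for $d=3$, so that $A'=\emptyset$ and $p_v=\alpha\beta v$. For each triple $T$, take a copy $Q_T$ of $Q$. In its half $R$, identify $1$ with $\alpha$, identify $3$ with $\beta$, and identify $4,6,7$ with the three vertices of $T$. All other vertices of $Q_T$ are new. The triangles $134$, $136$, and $137$ thus become the ports $p_v$ with $v\in T$. Put
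\[
Z:=\bigcup_T Q_T,\qquad Y:=Z\cup\bigcup_{uv}D_{uv}.
\]
No private face of a switch belongs to $Z$. Let $\Lambda$ consist of the triangles of all rims, together with all triangles of $Z$ that are not ports. We take $K:=K(Y,Z,\Lambda)$.

\smallskip
\noindent\underline{The simplex collapses onto $K$.}
We check the hypotheses of Proposition~\ref{prop:reach}. Using $a$, $b$, and then $uv$ in each switch shows that $Y\col{2}Z$.

Next, we have $Y|_{V(Q_T)}=Q_T$, and two of the complexes $Q_T$ share only the edge $\alpha\beta$ and its vertices. So, by Lemmas~\ref{lem:Q}(3) and~\ref{lem:basic}(1), the complex $Y^*:=Y\cup\bigcup_T\sx{V(Q_T)}$ satisfies $Y^*\col{3}Y$. Moreover, $Y^*=\sx{\alpha\beta}*X$, where $X$ consists of disjoint simplices, one for each triple, and of two triangles $auv$ and $buv$ for each edge of $G$. Every vertex link of $X$ is a disjoint union of a simplex and some paths, and so it is chordal. Lemmas~\ref{lem:fill}(2) and~\ref{lem:basic}(2) give $\sx{V(Y)}\col{3}Y^*$.

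Thus $\sx{V(K)}\col{3}K$. The lemmas that we have used describe their collapses explicitly, so this collapse is computable in polynomial time.

\smallskip
\noindent\underline{An independent transversal yields a collapse.}
Let $I$ be an independent transversal. In each copy $Y_g$, release ports as in the proof of Theorem~\ref{thm:main}. The triangles used belong neither to $Z$ nor to $\Lambda$, so by (b) these are steps of $K$. For $v\in I$, the copy of $p_v$ in $Y_g$ now lies in the unique facet $p_v\cup S_g$, again by (b). Use all of these ports.

The result is $K(Y',Z',\Lambda)$, where $Y'$ is what is left of $Y$, and $Z'$ is $Z$ with one triangle removed from each $Q_T$. The edges in Lemma~\ref{lem:Q}(2) are different from $\alpha\beta$, so each lies in only two triangles of $Z$. We can therefore delete the triangles of $Z'$ one at a time by using such edges, and so $Z'$ is $2$-collapsible. By Lemma~\ref{lem:dismantle}, $K(Y',Z',\Lambda)$ $3$-collapses onto a disjoint union of copies of $Y'$. Clearing the switches leaves a complex of dimension two. Hence $K$ is $3$-collapsible.

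\smallskip
\noindent\underline{A collapse yields an independent transversal.}
Fix a collapse $K\col{3}\{\emptyset\}$, and let $Q_{T,g}$ be the copy of $Q_T$ in $Y_g$. By (a), the facets of $\sx{S_g}*Q_{T,g}$ are facets of $K$. Call the pair $(T,g)$ \emph{intact} as long as all of them are present. The \emph{critical step} is the first step after which some $g\in\Gamma$ belongs to no intact pair. We fix this $g$.

Until the critical step has been performed, every $h\in\Gamma$ belongs to an intact pair, so $S_h$ lies in at least two facets. Each $\lambda_{i,g}$ is contained in some $S_h$. Therefore all $\lambda_{i,g}$ are present just before the critical step, and none of them is used by that step or by an earlier one.

For a triple $T$, let $(\sigma,\tau)$ be the step at which $(T,g)$ ceases to be intact. Then $\tau=t\cup S_g$ for a triangle $t$ of $Q_{T,g}$, and no other triangle of $Q_{T,g}$ contains $\sigma\cap V_g$. Since $|\sigma|\le 3$, Lemma~\ref{lem:Q}(1) forces $\sigma=t$. This triangle is not one of the $\lambda_{i,g}$, so it is the copy of a port $p_v$ with $v\in T$. As $\tau$ is its only facet, every $3$-face of $Y_g$ that contains it has already been deleted. Let $I$ consist of the vertices $v$ obtained in this way.

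By (b), the switches of $Y_g$ satisfy the hypothesis of Lemma~\ref{lem:key} in $K$. Their rims are present just before the critical step. Applying that lemma at this moment shows that no edge of $G$ has both ends in $I$.
\end{proof}

\subsection{Higher codimension}

\begin{prop}\label{prop:lift}
Let $d\ge 1$, let $Y$ be a complex with at least two facets, and let $\Lambda$ be its set of facets. Then $K(Y,Y,\Lambda)$ is $(d+1)$-collapsible if and only if $Y$ is $d$-collapsible.
\end{prop}

\begin{proof}
The ``if'' direction follows from Lemma~\ref{lem:dismantle}. For the converse, fix a $(d+1)$-collapse of $K(Y,Y,\Lambda)$ to $\{\emptyset\}$, and stop it just before the first step that deletes some $S_g$. We follow the link of this face $S_g$. At the start, the link is $Y_g$, by (a). At the end it is a simplex, because the next step uses a subset of $S_g$.

Consider a step $(\sigma,\tau)$ in between that changes the link. Then $S_g\subseteq\tau$ and $\sigma\not\subseteq S_g$, and the link undergoes the step $(\sigma\sm S_g,\ \tau\sm S_g)$. It suffices to show that $\sigma$ meets $S_g$, for then $|\sigma\sm S_g|\le d$.

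If it does not, then $\sigma$ is a face of $Y_g$. So $\sigma\subseteq\lambda_{i,g}\subseteq S_h$ for some $i$, where $h=g-s_i\ne g$. The face $S_h$ is still present, and hence $S_h\subseteq\tau\subseteq W_g$. This contradicts (c), since $S_h$ meets at least two of the sets $V_x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:completion}]
A complete shelling lists $\binom nd$ sets, so the problem is in NP. Given an instance $G$, start from the complex of Proposition~\ref{prop:three}, and apply the construction of Proposition~\ref{prop:lift} a total of $d-3$ times. This takes polynomial time. The resulting complex $K$ is $d$-collapsible if and only if $G$ has an independent transversal. Proposition~\ref{prop:reach}, applied at each stage with $Z=Y$, supplies a collapse $\sx{V(K)}\col{3}K$, which is in particular a $d$-collapse. Now apply Proposition~\ref{prop:dictionary}(2).
\end{proof}

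\section{Discussion}\label{sec:discussion}

We began by asking whether $d$-collapsible complexes can be recognized efficiently. Together with~\cite{tancer-d}, Theorem~\ref{thm:main} answers this for every $d$ and every bound $k$ on the dimension. The problem is NP-complete when $d\ge 3$ and $k\ge d+1$, and it is in P otherwise. Thus Wegner's necessary condition for nerves of convex sets is easy to check on the line and in the plane, and it is hard from three-dimensional space on.

It is natural to ask next about approximation. Theorem~\ref{thm:main} shows that the least $d$ for which a complex is $d$-collapsible is NP-hard to approximate within any factor below $4/3$. Our switch offers no resistance to faces with more than $d$ vertices, so it does not give a larger gap.

\begin{que}
For every constant $c\ge 4$, is it NP-hard to distinguish $3$-collapsible complexes from complexes that are not $c$-collapsible?
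\end{que}

As for shellings, Simon's conjecture holds in codimension $d$ precisely when $d\le 2$. Our examples are large, and we have made no attempt to find the smallest one. Their dimension also grows with the size of the instance, whereas the counterexample of~\cite{BS} has dimension three.

\begin{que}
Is it NP-complete to decide whether a partial shelling of the $3$-skeleton of a simplex is completable?
\end{que}

\appendix

\section{Constructing rooms}\label{app:rooms}

Here we prove Lemma~\ref{lem:room}. A room is a sphere with one hole for each member of $P$. All but one of the $(d-1)$-faces around each hole are glued to a distant part of the sphere, as in the dunce hat.

\begin{proof}[Proof of Lemma~\ref{lem:room}]
For each $p\in P$, take a new vertex $z_p$. Let $\Lambda'$ consist of $\Lambda$ and, for each $p\in P$, of all $d$-element subsets of $p\cup\{z_p\}$ that contain $z_p$.

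Let $M$ be the boundary of the stacked $(d+1)$-ball with facets $\{i,i+1,\dots,i+d+1\}$ for $1\le i\le N$. It is a $d$-sphere in which adjacent vertices differ by at most $d+1$. Each set $\{i,\dots,i+d+1\}\sm\{i+1\}$ is a facet of $M$. If $i$ runs through the multiples of $3d+4$, then these facets are at pairwise distance at least three in the graph of $M$. Take $N=(3d+4)(|P|+|\Lambda'|)$, and assign one such facet to each member of $P\cup\Lambda'$.

For $p\in P$, \emph{mark} the assigned facet, and label its vertices bijectively by $p\cup\{z_p\}$. For $\lambda\in\Lambda'$, mark one $(d-1)$-face of the assigned facet, and label its vertices bijectively by $\lambda$. A vertex that lies in no marked face is \emph{unmarked}, and it receives a new label of its own. Delete the marked facets from $M$, keeping their proper faces. The room is the image of the remaining complex under the labeling.

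By the distance condition, a face of $M$ with no unmarked vertex lies in a single marked face. Also, the neighbors of an unmarked vertex meet at most one marked face. Hence the labeling is injective on each face, and it identifies no face that has an unmarked vertex with any other face. Every facet that was not deleted has an unmarked vertex. So the room is pure of dimension $d$, and (1) holds.

A $(d-1)$-face of $M$ that has an unmarked vertex lies in exactly two facets, and neither was deleted. Its image therefore lies in exactly two facets of the room. Every other $(d-1)$-face of the room belongs to $P\cup\Lambda'$. A member of $\Lambda'$ lies in the images of the two facets that contain its marked face. A member of $P$ has a single preimage, and exactly one of the two facets containing that preimage was deleted. This proves (2).

Finally, the marked faces are disjoint closed simplices in a $d$-sphere, so their complement is connected, by Alexander duality. This complement is a $d$-manifold, so it stays connected when the $(d-2)$-skeleton of $M$ is removed from it. Thus any two remaining facets are joined by a sequence of remaining facets in which consecutive terms share a $(d-1)$-face with an unmarked vertex. This proves (3).
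\end{proof}

\end{document}
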